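\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pan}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\rk}{rk}

\title[A criterion for ordinary reduction]{A complete criterion for ordinary reduction of hyperelliptic curves over $2$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

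\begin{abstract}
We give necessary and sufficient conditions, in terms of the roots and leading coefficient of an arbitrary Weierstrass equation, for a hyperelliptic curve over a $2$-adic field to be semistable with all components of its reduction ordinary. For these curves we read off the dual graph from the cluster picture, as predicted by Dokchitser and Morgan, and determine the components and the Frobenius action. The geometric part of the criterion extends to abelian covers of the line of $p$-power degree, for every prime $p$.
\end{abstract}

\maketitle

\section{Introduction}

For a hyperelliptic curve $y^2=f(x)$ over a $p$-adic field with $p$ odd, the shape of the stable reduction is determined by the cluster picture of $f$, that is, by the valuations of the differences of its roots \cite{DDMM}. This fails for $p=2$, but Dokchitser and Morgan \cite{DM} found a family for which it survives. They consider equations whose roots form $g+1$ twins of depth at least $v(4)$ in distinct residue classes, subject to two rationality conditions. Such a curve is semistable, and its stable reduction is either irreducible with ordinary normalisation, or consists of two lines meeting in $g+1$ points. Conversely, a curve with this reduction has such an equation, provided the residue field has at least $g+1$ elements. They suggest in \cite[\S1.2]{DM} that cluster pictures should describe every semistable curve whose reduction has only ordinary components.

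Since then, Fiore--Yelton \cite{FY1,FY2}, Gehrunger--Pink \cite{GP} and Gehrunger \cite{G} have developed methods for computing the reduction at $2$ after an extension of the ground field. Their results include a classification in genus $2$ and, in \cite{FY2}, formulae for the toric rank and the $2$-rank in terms of thresholds computed from the coefficients of $f$. Yelton \cite{Y} has given a criterion purely in terms of clusters for all components to be rational.

In this article we prove the statement suggested by Dokchitser and Morgan, together with a converse that holds over the ground field. There is no restriction on the dual graph, the residue field or the equation.

\subsection{The criterion}
Let $K$ be a finite extension of $\Q_2$, with normalised valuation $v$, residue field $k$, maximal unramified extension $K^{nr}$, absolute Galois group $G_K$ and inertia group $I_K$. Let
\[C:y^2=cf(x)\]
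have genus $g\ge2$, where $c\in K^\times$ and $f\in K[x]$ is monic and squarefree. Let $\cR$ be the set of roots of $f$, together with $\infty$ if $\deg f$ is odd.

We say that a curve has \emph{potentially ordinary reduction} if every component of its stable reduction over $\bar K$ has ordinary normalisation; rational curves count as ordinary. If it is also semistable over $K$, we say that it has \emph{semistable ordinary reduction}.

\begin{notation}[Properties (A), (B) and (C)]\label{not:ABC}
Given a partition of $\cR$ into pairs $\{\alpha_i,\beta_i\}$, put
\[\delta_{ij}=v\left(\frac{(\alpha_i-\beta_i)(\alpha_j-\beta_j)}{(\alpha_i-\alpha_j)(\beta_i-\beta_j)}\right)\qquad(i\ne j).\]
Here and below, factors involving $\infty$ are omitted. For a pair not containing $\infty$, put
\[\gamma_i=\frac{\alpha_i+\beta_i}{2},\qquad d_i=v(\alpha_i-\beta_i)-v(4),\qquad \Theta_i=c\prod_{\substack{r\in\cR\\ v(\gamma_i-r)<d_i}}(\gamma_i-r).\]
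Call such a pair \emph{inner} if $\cR$ is not contained in the open disc $v(x-\gamma_i)>d_i$. We consider the following properties of the partition:
\begin{itemize}
\item[(A)] $\delta_{ij}\ge v(16)$ for all $i\ne j$;
\item[(B)] each pair is stable under $I_K$;
\item[(C)] $\Theta_i$ is a square in $K^{nr}$ for each inner pair.
\end{itemize}
\end{notation}

Our main result is the following.

\begin{theorem}\label{thm:main}
At most one partition of $\cR$ into pairs satisfies \textup{(A)}. The curve $C$ has
\begin{enumerate}
\item potentially ordinary reduction if and only if some partition satisfies \textup{(A)};
\item semistable ordinary reduction over $K$ if and only if some partition satisfies \textup{(A)}, \textup{(B)} and \textup{(C)};
\item good ordinary reduction over $K$ if and only if some partition satisfies \textup{(B)}, \textup{(C)} and $\delta_{ij}=v(16)$ for all $i\neq j$.
\end{enumerate}
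\end{theorem}

\begin{remark}
Property (A) depends only on the cluster picture. The equations called $(\star\star)$ in \cite{DM} visibly satisfy (A) and (B). They satisfy (C) because each $\Theta_i$ is then a unit of $K^{nr}$ which is a square modulo $4$.
\end{remark}

\subsection{The stable and minimal regular models}
The discs $D(z,d)=\{x:v(x-z)\ge d\}$ form a metric tree, in which $D(z,d)$ and $D(z,d')$ are at distance $|d-d'|$. Let $\Lambda_i$ be the path from $\alpha_i$ to $\beta_i$ in this tree, the \emph{axis} of the pair. Property (A) says that the axes are at distance at least $2v(4)$ from one another.

\begin{notation}\label{not:tree}
Assume (A). For $i\ne j$ let $\xi_{ij}$ be the point at distance $v(4)$ from $\Lambda_i$ on the shortest path from $\Lambda_i$ to $\Lambda_j$. Let $T$ be the finite tree spanned by the $\xi_{ij}$. Colour a point of $T$ \emph{blue} if it is at distance at most $v(4)$ from some axis, and \emph{yellow} otherwise. For any disc $\xi$ put
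\[m(\xi)=\#\{i:\dist(\xi,\Lambda_i)=v(4)\}.\]
Let $\Gamma$ be the metric graph obtained by gluing two copies of $T$ along their blue parts, and then halving all lengths in the blue part.
\end{notation}

The colouring is modelled on the BY trees of \cite{DDMM2}. All of this data is determined by the cluster picture.

\begin{theorem}\label{thm:graph}
Assume \textup{(A)}. Then $\Gamma$ is the dual graph of the stable reduction of $C$ over $\bar K$. Its vertices are
\begin{itemize}
\item the points $\xi$ with $m(\xi)\ge2$, which give ordinary components of geometric genus $m(\xi)-1$;
\item the other points of valency at least $3$, which give rational components.
\end{itemize}
The length of an edge is the thickness, measured by $v$, of the corresponding node.
\end{theorem}

\begin{remark}
If (B) and (C) also hold, dividing the edges of $\Gamma$ into segments of length $1$ gives the dual graph of the minimal regular model over $\cO_{K^{nr}}$ \cite[Corollary 10.3.25]{Liu}. The toric rank is one less than the number of connected components of the blue part. So the Jacobian of $C$ has good ordinary reduction exactly when (A), (B) and (C) hold and any two pairs are linked by a chain of pairs with consecutive $\delta_{ij}$ equal to $v(16)$.

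For the equations of \cite{DM}, the tree $T$ is a star with centre $D(0,0)$ and a yellow leg of length $d_i$ for each $d_i>0$. We recover their nodes of thickness $2d_i$.
\end{remark}

\begin{example}
Consider the genus $3$ curve
\[C/\Q_2:\ y^2=x(x-9)(x+7)(x-36)(x+28)(x-144)(x+112).\]
Take the pairs $\{0,\infty\}$ and $\{9\gamma,-7\gamma\}$ for $\gamma=1,4,16$. Then $\delta_{ij}=4$ if one of the two pairs is $\{0,\infty\}$, and $\delta_{ij}\ge10$ otherwise. For the pair with midpoint $\gamma$ we have
\[\Theta=\gamma\prod_{\gamma'\ne\gamma}\big((\gamma-\gamma')^2-64\gamma'^2\big)\in\Q_2^{\times2}.\]
So $C$ has semistable ordinary reduction over $\Q_2$. The tree $T$ is a blue tripod with centre $D(0,2)$ and ends $D(1,2)$, $D(4,4)$, $D(16,6)$, each with $m=2$. The stable reduction is therefore a line with three ordinary elliptic curves attached, at nodes of thickness $2$, $1$ and $2$.

The hyperelliptic involution acts trivially on the central line, which cannot happen in odd residue characteristic (see \cite{S} for such stable curves). Thus, outside the family of \cite{DM}, one cannot always obtain the reduction by adjusting depths and applying the rule for odd $p$.
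\end{example}

\subsection{Equations of components and the Frobenius action}
For a disc $D$ and a point $z\in D\cap\bar K$, put
\[\Theta(D,z)=c\prod_{r\in\cR\setminus D}(z-r).\]
These elements play the role of the $\theta_{\mathfrak s}^2$ of \cite{DDMM}. Write $\kappa(D)$ for the residue field of the Gauss valuation attached to $D$, a rational function field over $\bar k$ when $D$ has rational depth.

\begin{proposition}\label{prop:components}
Assume \textup{(A)}, let $m(D)\ge2$, and let $z\in D\cap\bar K$. The component attached to $D$ has function field $\kappa(D)(w)$, where $w^2+w$ is the image in $\kappa(D)$ of
\[\sum_{\alpha_j\in D}\left(\frac{\alpha_j-\beta_j}{4(x-\gamma_j)}\right)^2+\sum_{\alpha_j\notin D}\left(\frac{x-z}{4}\right)^2\left(\frac1{z-\alpha_j}-\frac1{z-\beta_j}\right)^2\]
and $1/(z-\infty)=0$. An element $\sigma\in G_K$ fixing $D$ and $z$ acts naturally on $\kappa(D)$. It sends $w$ to $w$ if it fixes $\sqrt{\Theta(D,z)}$, and to $w+1$ otherwise.
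\end{proposition}

The group $G_K$ acts on $T$ through its permutation of the pairs. Its action on $\Gamma$ is as follows.

\begin{proposition}\label{prop:frob}
Assume \textup{(A)} and \textup{(B)}. For each connected component $Y$ of the yellow part of $T$, one can choose a disc $D_Y\in Y$ of rational depth and a point $z_Y\in D_Y\cap K^{nr}$, compatibly with the action of $G_K$. For any such choice, the two copies of $Y$ in $\Gamma$ can be labelled $(Y,\theta)$ by the two square roots $\theta$ of $\Theta(D_Y,z_Y)$, in such a way that
\[\sigma(Y,\theta)=(\sigma Y,\sigma\theta)\qquad\text{for all }\sigma\in G_K.\]
\end{proposition}

For semistable $C$ this determines the Tamagawa number and root number of the Jacobian, as in \cite[\S2]{DDMM}.

\subsection{The kernel of reduction on $2$-torsion}
Let $J$ be the Jacobian of $C$. Identify $J[2]$ with the group of even-sized subsets of $\cR$, modulo taking complements. The next result is proved in \cite{DM} for the equations with good reduction considered there.

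\begin{proposition}\label{prop:tors}
Suppose that $C$ has semistable ordinary reduction. The points of $J[2]$ that reduce to the identity on the N\'eron model over $K(J[2])$ are exactly the unions of pairs $\{\alpha_i,\beta_i\}$.
\end{proposition}

\subsection{Other primes and other ranks}
Theorem \ref{thm:main}(1) is the case $q=2$ of the following result.

\begin{theorem}\label{thm:abelian}
Let $q$ be a power of any prime $p$, and let
\[X:\ y^q=\prod_{r\in\cR}(x-r)^{n_r}\]
be an irreducible curve over $\bar\Q_p$, where $\cR\subset\PP^1(\bar\Q_p)$, $q\nmid n_r$ and $q\mid\sum n_r$. Then $X$ has potentially ordinary reduction if and only if $\cR$ can be partitioned into pairs $\{\alpha_i,\beta_i\}$ with
\[n_{\alpha_i}+n_{\beta_i}\equiv0\pmod q\qquad\text{and}\qquad\delta_{ij}\ge v(q_iq_j)+\frac{2v(p)}{p-1}\quad(i\ne j).\]
Here $q_i=q/\gcd(q,n_{\alpha_i})$ is the ramification index at $\alpha_i$. An abelian cover of $\PP^1$ of $p$-power degree has potentially ordinary reduction if and only if all of its cyclic subcovers satisfy this condition.
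\end{theorem}

\begin{remark}
For $q=p$, the same condition with strict inequalities is Yelton's criterion for total degeneration \cite{Y}, and we have taken the language of separated axes from his work. See also Bradley \cite{B} for cyclic covers by Mumford curves, and Lehr \cite{Lehr} for covers of degree $p$ with four branch points. We deduce Theorem \ref{thm:abelian} from a formula for the $p$-rank of any abelian $p$-cover (Proposition \ref{prop:rank}). For double covers that formula is a counterpart of those in \cite{FY2}.
\end{remark}

By the \emph{$p$-rank} $\rk(X)$ we mean the toric rank of the stable reduction plus the $p$-ranks of its normalised components. It equals the genus exactly when $X$ has potentially ordinary reduction. So cluster pictures detect the value $g$ of the $2$-rank. They detect no other value:

\begin{proposition}\label{prop:sharp}
Let $0\le s\le g-2$. Over some finite unramified extension of $\Q_2$ there are two hyperelliptic curves of genus $g$ with the same cluster picture, whose $2$-ranks are $s$ and $s+1$.
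\end{proposition}

\subsection{Layout}
In Section \ref{sec:covers} we divide the branch points of a cyclic $p$-cover into `blocks' and show that these count the $p$-rank. Section \ref{sec:proofs} contains the proofs of the results above. Ordinary reduction turns out to mean that every block is a pair, and in that case we can write down Artin--Schreier equations for the reduction.

\subsection{Notation and conventions}
Let $\Pan$ be the Berkovich projective line over $\C_p$. Discs are points of $\Pan$, and those of rational depth are its points of type $2$. The \emph{residue discs} at a type $2$ point $\xi$ are the connected components of $\Pan\setminus\{\xi\}$. We write $\Lambda(\alpha,\beta)$ for the axis joining distinct $\alpha,\beta\in\PP^1(\C_p)$. Moving one pair to $\{0,\infty\}$ shows that $\dist(\Lambda_i,\Lambda_j)=\max(\delta_{ij},0)$.

A type $2$ point $\xi$ of any curve over $\C_p$ gives a valuation $v_\xi$ on its function field. The residue field $\kappa(\xi)$ is the function field of a smooth projective curve over $\bar k$, whose points correspond to the directions at $\xi$. The genus and $p$-rank of $\xi$ are those of this curve. A bar denotes reduction to $\kappa(\xi)$.

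We use the dictionary between semistable models and skeleta \cite{BPR}. The skeleton of a model is its dual graph, embedded in the analytic curve, with thicknesses as edge lengths. Its first Betti number plus the genera of its vertices is the genus of the curve. In genus at least $2$, the skeleton of the stable model is obtained from any other by repeatedly removing leaves of genus $0$, and then forgetting vertices of genus $0$ and valency $2$. The $p$-rank can be computed on any semistable model, and this defines it in genus $0$ and $1$ too.

\section{Abelian $p$-covers of the line}\label{sec:covers}

In this section $p$ is any prime and we work over $\C_p$. By a \emph{character} we mean a character of $p$-power order of the absolute Galois group of $\C_p(x)$. Kummer theory identifies characters with divisors of degree $0$ on $\PP^1$ with coefficients in $\Q_p/\Z_p$, the function $F^{1/q}$ giving $\frac1q\divi F$. The support of $\chi$ is the branch locus of the associated cyclic cover. For $U\subseteq\Pan$, let $\chi_U$ be the part of the divisor $\chi$ supported on $U$.

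We call $\chi$ \emph{unramified} at a type $2$ point $\xi$ if it is trivial on the inertia group of $v_\xi$. It then induces a character $\bar\chi$ of the absolute Galois group of $\kappa(\xi)$. The characters unramified at $\xi$ form a group. `Unramified on a set' means unramified at all its points of type $2$.

\subsection{Blocks}
For nonzero $a\in\Q_p/\Z_p$ of order $q$, put $\rho(a)=v(q)+v(p)/(p-1)$. The following lemma is standard.

\begin{lemma}\label{lem:two}
The character $a([\alpha]-[\beta])$ is unramified at $\xi$ if and only if $\dist(\xi,\Lambda(\alpha,\beta))\ge\rho(a)$.
\end{lemma}

\begin{proof}
We may assume that the cover is $x=t^q$ and, after scaling, that a point above $\xi$ is $D(1,s)$ with $s\ge0$. Its inertia group is $\{\zeta\in\mu_q:v(\zeta-1)>s\}$, which is trivial exactly when $s\ge v(p)/(p-1)$. The $p$th power map sends $D(1,s)$ to $D(1,\min(ps,s+v(p)))$. Iterating, the condition becomes $\xi=D(1,s')$ with $s'\ge\rho(a)$. Finally, $s'$ is the distance from $\xi$ to $\Lambda(0,\infty)$.
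\end{proof}

The next lemma replaces the use of Hensel's lemma in \cite{DM}; compare also the factorisation of $f$ along a cluster in \cite{FY2}. Its proof follows the idea of Katz--Gabber extensions \cite{Katz}.

\begin{lemma}\label{lem:split}
Let $\chi$ be unramified at $\xi$, and let $U$ be a residue disc at $\xi$. Then $\chi_U$ has degree $0$ and is unramified on $\Pan\setminus U$. Its reduction at $\xi$ is unramified away from the point corresponding to $U$.
\end{lemma}

\begin{proof}
Write $\chi=\frac1q\divi F$ and take $\xi=D(0,0)$. For $s\in\PP^1(\bar k)$ let $U_s$ be the corresponding residue disc, and let $V_s=\Pan\setminus U_s$, a closed disc. The valuation ring of $v_\xi$ is the local ring of $\PP^1_{\cO_{\C_p}}$ at the generic point of its special fibre. So $\chi$ extends to an \'etale $\Z/q$-torsor over an open subscheme with special fibre $\PP^1_{\bar k}\setminus S$, for some finite set $S$. Enlarge $S$ so that the discs $U_s$, $s\in S$, include $U$ and contain all zeros and poles of $F$. Put $V=\bigcap_{s\in S}V_s$.

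The restriction map
\[\bigoplus_{s\in S}H^1(\PP^1_{\bar k}\setminus\{s\},\Z/q)\longrightarrow H^1(\PP^1_{\bar k}\setminus S,\Z/q)\]
is surjective. For $q=p$ this follows from Artin--Schreier theory and partial fractions. The general case follows by induction, as $H^2(-,\Z/p)$ vanishes on affine curves.

Write $\bar\chi=\sum\psi_s$ accordingly. \'Etale torsors lift uniquely from the special fibre to the formal completion. Thus $\psi_s$ lifts to an \'etale torsor over the formal affine line with generic fibre $V_s$. As $\operatorname{Pic}V_s=0$, this torsor is given on $V_s$ by $E_s^{1/q}$ for some $E_s\in\cO(V_s)^\times$. Uniqueness of lifts over $V$ gives
\begin{equation}\label{eq:factor}
F=H^q\prod_{s\in S}E_s\qquad\text{with }H\in\cO(V)^\times.
\end{equation}

Fix a $\C_p$-point $z_s$ in each $U_s$. By Motzkin's factorisation theorem (\cite{Mot}; see also \cite[Chapter 2]{FvdP}), every unit on $V$ is the product of a rational function with divisor supported on the $z_s$ and one unit on each $V_s$, and the factors are unique up to constants. Let $n_s$ be the degree of $(\divi F)_{U_s}$. The first factor of $F$ has divisor $\sum n_s[z_s]$, and its factor $F_s$ on $V_s$ is the rational function with divisor $(\divi F)_{U_s}-n_s[z_s]$.

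Factoring $H$ and comparing with \eqref{eq:factor}, we find that $q\mid n_s$ and that $F_s/E_s$ is a $q$th power on $V_s$. Hence $\chi_{U_s}=\frac1q\divi F_s$, and over $V_s$ this character is the generic fibre of the \'etale torsor lifting $\psi_s$. All the assertions follow.
\end{proof}

\begin{notation}
Call two distinct points $P,Q\in\supp\chi$ equivalent if $\chi$ is ramified at every type $2$ point of $\Lambda(P,Q)$. Together with equality this is an equivalence relation, since $\Pan$ is a tree. Its classes are the \emph{blocks} of $\chi$, and $b(\chi)$ denotes their number.
\end{notation}

If $\chi$ is unramified at $\xi$, then each block lies in a single residue disc at $\xi$.

\begin{lemma}\label{lem:block}
Let $B$ be a block of $\chi$. Then $\chi_B$ has degree $0$; in particular $|B|\ge2$. If $\chi$ is unramified at $\xi$, then $\chi_B$ is unramified outside the residue disc at $\xi$ containing $B$.
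\end{lemma}

\begin{proof}
Fix $P\in B$. For each $Q\in\supp\chi\setminus B$ choose a point of $\Lambda(P,Q)$ at which $\chi$ is unramified, and add $\xi$ to this list if it is given. For each point in the list take the complement of the residue disc containing $B$. These closed discs all miss $P$, so any two are nested or disjoint. If $E_1,\dots,E_n$ are the maximal ones, then
\[\chi_B=\chi-\chi_{E_1}-\dots-\chi_{E_n}.\]
By Lemma \ref{lem:split}, each $\chi_{E_l}$ has degree $0$ and is unramified outside $E_l$, while $\chi-\chi_{E_l}$ is unramified on $E_l$. So $\chi_B$ has degree $0$ and is unramified on every $E_l$.
\end{proof}

\begin{lemma}\label{lem:pairs}
All blocks of $\chi$ have size $2$ if and only if $\chi=\sum_ia_i([\alpha_i]-[\beta_i])$, with all the points distinct, all $a_i\ne0$, and $\delta_{ij}\ge\rho(a_i)+\rho(a_j)$ for $i\ne j$. In any such expression the pairs $\{\alpha_i,\beta_i\}$ are the blocks.
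\end{lemma}

\begin{proof}
Suppose that the blocks are pairs. By Lemma \ref{lem:block}, $\chi$ is a sum of the stated shape over its blocks. For $i\ne j$ there is a point $\xi\in\Lambda(\alpha_i,\alpha_j)$ at which $\chi$ is unramified, and the axes $\Lambda_i,\Lambda_j$ lie in different residue discs at $\xi$. By Lemmas \ref{lem:block} and \ref{lem:two},
\[\dist(\Lambda_i,\Lambda_j)=\dist(\Lambda_i,\xi)+\dist(\xi,\Lambda_j)\ge\rho(a_i)+\rho(a_j).\]

Conversely, suppose that the inequalities hold. Consider the point at distance $\rho(a_i)$ from $\Lambda_i$ on the path to $\Lambda_j$. It is at distance at least $\rho(a_l)$ from $\Lambda_l$ for every $l$, so $\chi$ is unramified there by Lemma \ref{lem:two}. Hence each block is contained in a pair, and it equals that pair by Lemma \ref{lem:block}.
\end{proof}

\subsection{The $p$-rank}

\begin{proposition}\label{prop:rank}
Let $\phi:X\to\PP^1$ be a connected Galois cover whose group $G$ is an abelian $p$-group. Then
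\[\rk(X)=\sum_{\chi\ne0}\big(b(\chi)-1\big)\qquad\text{and}\qquad g(X)-\rk(X)=\sum_{\chi\ne0}\sum_{B}\Big(\frac{|B|}2-1\Big),\]
where $\chi$ runs over the nontrivial characters of $G$, and $B$ over the blocks of $\chi$.
\end{proposition}

\begin{proof}
By simultaneous semistable reduction \cite[Theorem A and \S4]{ABBR}, there is a skeleton $\Sigma$ of the line punctured at the branch points whose preimage is a skeleton of the punctured curve $X$, with vertices the preimages of the vertices. The tree $\Sigma$ has finite edges, and one infinite edge, or \emph{leg}, for each branch point. Edges are taken to be open.

For an edge $e$ of $\Sigma$, let $G_e$ be the stabiliser of an edge above it. In suitable coordinates the map between the corresponding annuli or punctured discs is $t\mapsto t^{|G_e|}(1+\varepsilon(t))$ with $|\varepsilon|<1$. It multiplies lengths by $|G_e|$. At each type $2$ point of $e$ it induces a purely inseparable residue extension of degree $|G_e|$, so the inertia group there is $G_e$.

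For a vertex $\xi$, let $I_\xi\subseteq G_\xi$ be its inertia and decomposition groups. As $I_\xi$ fixes all directions at a point $\eta$ above $\xi$, we have $I_\xi\subseteq G_e$ for each edge $e$ at $\xi$. The group $H=G_\xi/I_\xi$ acts faithfully on the residue curve $Z$ of $\eta$. The quotient is purely inseparable over a line, hence rational. A point of $Z$ given by an edge above $e$ has stabiliser $G_e/I_\xi$. All other points have trivial stabiliser: by Lemma \ref{lem:split}, the reduction of a character of $G/I_\xi$ can ramify only in directions which contain branch points.

The Deuring--Shafarevich formula \cite{Crew} states that
\[\rk(Z)-1=|H|\big(\rk(Z/H)-1\big)+\sum_{P\in Z}(|H_P|-1).\]
Summing over the points $\eta$ above $\xi$ gives
\[\sum_{\eta\mid\xi}(\rk(\eta)-1)=-[G:I_\xi]+\sum_{e\text{ at }\xi}\big([G:I_\xi]-[G:G_e]\big).\]
There are $[G:G_e]$ edges above $e$, so
\begin{equation}\label{eq:rank}
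\rk(X)-1=\sum_{e\text{ finite}}[G:G_e]-\sum_\xi[G:I_\xi]+\sum_\xi\sum_{e\text{ at }\xi}\big([G:I_\xi]-[G:G_e]\big).
\end{equation}

The index of a subgroup is the number of characters trivial on it. Given $\chi$, call a vertex or edge \emph{wild} if $\chi$ is ramified there. Let $n$ be the number of incident pairs $(\xi,e)$ with $e$ wild and $\xi$ not. Since $\Sigma$ has one more vertex than it has finite edges, the contribution of $\chi$ to \eqref{eq:rank} is
\[-1+\#\{\text{wild vertices}\}-\#\{\text{wild finite edges}\}+n.\]
Let $W$ be the union of the wild vertices and edges. It is open in $\Sigma$, because every edge at a wild vertex is wild. Adding a separate endpoint to $W$ for each of the $n$ incident pairs produces a forest with the same components. So the contribution of $\chi$ is $\#\pi_0(W)-1$.

A leg is wild exactly when it ends in $\supp\chi$. Thus the components of $W$ which contain a leg correspond to the blocks of $\chi$. Suppose that a type $2$ point $\xi'$ lay in a component with no leg. For each block $B$, the path from $\xi'$ to a point of $B$ would pass through a point where $\chi$ is unramified. By Lemma \ref{lem:block}, every $\chi_B$ would be unramified at $\xi'$, and hence so would $\chi$, a contradiction. Therefore $\#\pi_0(W)=b(\chi)$. The trivial character contributes $-1$, and the first formula follows.

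The Riemann--Hurwitz formula can be written as $g(X)=\sum_{\chi\ne0}(\frac12|\supp\chi|-1)$. Subtracting gives the second formula.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Potentially ordinary reduction}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
Every block has at least two points. So by Proposition \ref{prop:rank}, an abelian $p$-cover has potentially ordinary reduction if and only if all blocks of all its characters are pairs. This reduces the abelian case to the cyclic one. The characters of $X$ are the multiples of $\chi=\sum\frac{n_r}{q}[r]$, and the condition in the theorem is the condition of Lemma \ref{lem:pairs} for $\chi$. It passes to multiples of $\chi$, since $\rho(na)\le\rho(a)$ whenever $na\ne0$.
\end{proof}

Taking $q=2$ proves Theorem \ref{thm:main}(1). The partition is unique by Lemma \ref{lem:pairs}, so $G_K$ permutes the pairs.

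\subsection{The special fibre}
Until Section \ref{sec:sharp}, we take $p=2$ and assume that $C$ satisfies (A). Let $\phi:C\to\PP^1$ be the $x$-coordinate. The \emph{tubes}
\[N_i=\{\xi:\dist(\xi,\Lambda_i)<v(4)\}\]
are disjoint. The character of $\phi$ is $\sum\frac12([\alpha_i]-[\beta_i])$, so by Lemma \ref{lem:two} it is ramified exactly on their union. Disjointness also shows that the $m(\xi)$ axes at distance $v(4)$ from a point $\xi$ lie in different directions from $\xi$.

\begin{notation}\label{not:w}
Let $D$ be a type $2$ point outside the tubes, let $z\in D\cap\bar K$, and let $\theta^2=\Theta(D,z)$. As $D$ is on no axis, each pair lies either inside or outside the disc $D$. Put $z_j=\infty$ in the first case and $z_j=z$ in the second. Let $t_j$ be the coordinate on $\PP^1$ taking the values $0,\infty,1$ at $\alpha_j,\beta_j,z_j$, and define $u_j$ and $R$ by
\[u_j=\frac{1-t_j}{2(1+t_j)},\qquad 1+4R=\prod_j(1-4u_j^2).\]
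Interchanging $\alpha_j$ and $\beta_j$ changes only the sign of $u_j$.

The function $1-4u_j^2=4t_j/(1+t_j)^2$ has simple zeros at $\alpha_j,\beta_j$, one double pole, and the value $1$ at $z_j$. For a pair inside $D$ it equals $(x-\alpha_j)(x-\beta_j)/(x-\gamma_j)^2$. It follows that there is a unique rational function $h_0$ with $h_0(z)=1$ such that
\[cf=\theta^2h^2(1+4R),\qquad\text{where }h=h_0\prod_{\alpha_j\in D}(x-\gamma_j).\]
Put
\[w=w_{D,z,\theta}=\frac12\Big(\frac y{\theta h}-1\Big),\qquad\text{so that}\qquad w^2+w=R.\]
\end{notation}

Let $G_K$ act on the function field of $C$ over $\C_2$ through the coefficients, fixing $x$ and $y$. By construction,
\begin{equation}\label{eq:equiv}
\sigma(w_{D,z,\theta})=w_{\sigma D,\sigma z,\sigma\theta}\qquad\text{and}\qquad w_{D,z,-\theta}=-1-w_{D,z,\theta}.
\end{equation}

\begin{lemma}\label{lem:AS}
In Notation \ref{not:w} we have $v_D(u_j)=\dist(D,\Lambda_j)-v(4)$. Let $\xi$ be a type $2$ point joined to $D$ by a path avoiding the tubes.
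\begin{enumerate}
\item Each $u_j$ is integral at $\xi$. If $\dist(\xi,\Lambda_j)=v(4)$, then $\kappa(\xi)=\bar k(\bar u_j)$ and $\bar u_j$ has its pole in the direction of $\Lambda_j$. Otherwise $\bar u_j$ is constant.
\item The product of the residue fields of the points above $\xi$ is
\[\kappa(\xi)[\bar w]\big/\big(\bar w^2+\bar w-\textstyle\sum_j\bar u_j^2\big).\]
\item If $m(\xi)=0$, there are two points above $\xi$. Both have genus $0$, and $\bar w$ takes different constant values at them. Otherwise there is one point above $\xi$, and it is ordinary of genus $m(\xi)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $D$ lies on the path from $\Lambda_j$ to $z_j$. So in the coordinate $t_j$ it is the disc $v(t_j-1)\ge\dist(D,\Lambda_j)$. The discs joined to it outside $N_j$ are the subdiscs of $v(t_j-1)\ge v(4)$, and only the largest of these is at distance $v(4)$ from $\Lambda_j$. Writing $t_j=1+4t$ gives $u_j=-t/(1+2t)$, which is an automorphism of the unit disc fixing $0$. This proves the first assertion and (1).

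It follows that $R$ is integral at $\xi$ and that $\bar R=\sum\bar u_j^2$. So $w^2+w=R$ defines an \'etale algebra over the valuation ring of $v_\xi$, which gives (2).

If $m(\xi)=0$, then $\bar R$ is constant and the algebra in (2) splits. Otherwise, replacing $\bar w$ by $\bar w+\sum\bar u_j$ gives the equation $\bar w^2+\bar w=\sum\bar u_j$, whose right side has exactly $m(\xi)$ poles, all simple. This curve has genus and $2$-rank $m(\xi)-1$, by the Riemann--Hurwitz and Deuring--Shafarevich formulae.
\end{proof}

For an inner pair put $D_i=D(\gamma_i,d_i)$, so that $\Theta_i=\Theta(D_i,\gamma_i)$.

\begin{lemma}\label{lem:tree}
\begin{enumerate}
\item For each inner pair, $D_i=\xi_{ij}$ for some $j$.
\item Each $\xi_{ij}$ lies outside the tubes. Either $m(\xi_{ij})\ge2$, or $\xi_{ij}$ is an endpoint of an open yellow segment.
\item Each type $2$ point $\xi\in T$ outside the tubes is joined, by a path avoiding the tubes, to the disc $D_i\subseteq\xi$ of some inner pair.
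\end{enumerate}
\end{lemma}

\begin{proof}
A point at distance $v(4)$ from an axis lies in no tube, by (A).

(1) The disc $D_i$ is the point at distance $v(4)$ from $\Lambda_i$ on the path to $\infty$. The residue disc at $D_i$ containing $\Lambda_i$ is $v(x-\gamma_i)>d_i$. Some point of $\cR$, and hence some axis $\Lambda_j$, lies in another residue disc. Then $D_i=\xi_{ij}$.

(2) If $m(\xi_{ij})=1$, then $\xi_{ji}\ne\xi_{ij}$, and the path from $\xi_{ij}$ to $\xi_{ji}$ begins with a yellow segment.

(3) The tree $T$ lies in the convex hull of $\cR$, so at least two residue discs at $\xi$ meet $\cR$. Let $U$ be one which does not contain $\infty$. Move from $\xi$ towards a root in $U$, and stop just before first entering a tube, say $N_i$. The axis $\Lambda_i$ is then at distance $v(4)$ in the direction of travel, so we have stopped at $D(\gamma_i,d_i)$. The pair is inner, since the disc $v(x-\gamma_i)>d_i$ lies in $U$ and $\cR\not\subseteq U$.
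\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Take $\Sigma$ as in the proof of Proposition \ref{prop:rank}. It contains $T$. Subdivide it so that its finitely many points with $m\ge1$ are vertices. In a tube, $\phi$ is ramified. So a vertex there has one preimage, of genus $0$, and an edge there has one preimage, of half its length. Outside the tubes, the fibres are given by Lemma \ref{lem:AS}(3), and each edge has two preimages of the same length. Over each yellow component we obtain a topological double cover of a tree, which must be trivial. Thus $\phi^{-1}(T)=\Gamma$, with the stated genera and lengths.

The blue part of $T$ is the union of the $g+1$ nonempty trees $\{\xi\in T:\dist(\xi,\Lambda_i)\le v(4)\}$. A point lies on more than one of them only if $m(\xi)\ge2$, and then it lies on exactly $m(\xi)$. Taking Euler characteristics, the number of blue components is
\[b=g+1-\sum_{m(\xi)\ge2}(m(\xi)-1).\]
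The graph $\Gamma$ is connected with first Betti number $b-1$. So its Betti number and the genera of its points already add up to $g$. Hence the skeleton $\phi^{-1}(\Sigma)$ is obtained from $\Gamma$ by attaching trees whose new vertices have genus $0$.

Finally, each leaf of $T$ is some $\xi_{ij}$, so by Lemma \ref{lem:tree}(2) the graph $\Gamma$ has no leaf of genus $0$. It is therefore the skeleton of the stable model.
\end{proof}

\subsection{The Galois action}

\begin{proof}[Proof of Proposition \ref{prop:components}]
For a pair inside $D$ we have $u_j=(\alpha_j-\beta_j)/(4(x-\gamma_j))$. For a pair outside $D$, ordered so that $\alpha_j\ne\infty$, the function $u_j$ has the same reduction at $D$ as
\[\frac{t_j-1}{4}=\frac{x-z}{4}\Big(\frac1{z-\alpha_j}-\frac1{z-\beta_j}\Big)\frac{z-\beta_j}{x-\beta_j}.\]
The last factor reduces to $1$, and is absent if $\beta_j=\infty$. The result follows from Lemma \ref{lem:AS}(2) and \eqref{eq:equiv}.
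\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:frob}]
Fix one $Y$ in each $G_K$-orbit, and let $L$ be the fixed field of its stabiliser. By (B), $L\subseteq K^{nr}$. The smallest disc containing two members of $Y$ lies on the path between them, so it belongs to $Y$. Applying this to the finite $G_L$-orbit of a type $2$ point gives a $G_L$-stable disc $D_Y\in Y$ of rational depth. By Lemma \ref{lem:tree}(3) it contains some $\gamma_i$, which lies in $K^{nr}$. Choose an integer $a$ of the unramified extension $L(\gamma_i)/L$ with trace $1$. Then $z_Y=\operatorname{Tr}(a\gamma_i)$ lies in $D_Y\cap L$. Transport these choices around the orbit.

Now take any compatible choice. Since $D_Y$ is yellow, Lemma \ref{lem:AS} gives $v_{D_Y}(u_j)>0$ for all $j$. So $w_{D_Y,z_Y,\theta}$ reduces to $0$ at one point above $D_Y$ and to $1$ at the other. Let $(Y,\theta)$ be the copy of $Y$ containing the first point. By \eqref{eq:equiv}, the other copy is $(Y,-\theta)$, and $\sigma(Y,\theta)=(\sigma Y,\sigma\theta)$.
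\end{proof}

\subsection{Semistability}
We use the standard fact that a curve of genus at least $2$ is semistable over $K$ if and only if $I_K$ acts trivially on its stable reduction over $\bar K$ (see \cite[Theorem 10.4.44]{Liu}). This action is $\bar k$-linear.

\begin{proof}[Proof of Theorem \ref{thm:main}(2) and (3)]
By part (1) we may assume (A).

Suppose first that $I_K$ acts trivially on the stable reduction. It then fixes $\Gamma$, and hence $T$, pointwise. Given $i$, choose $j\ne i$ and put $\xi=\xi_{ij}$. The group $I_K$ permutes the $m(\xi)$ axes at distance $v(4)$ from $\xi$, one of which is $\Lambda_i$. If $m(\xi)=1$, it therefore preserves $\Lambda_i$. If $m(\xi)\ge2$, it acts trivially on $\kappa(\xi)$, so it fixes every direction at $\xi$ and again preserves $\Lambda_i$. This proves (B).

Next take an inner pair, with $\theta_i^2=\Theta_i$, and put $w_i=w_{D_i,\gamma_i,\theta_i}$. By (B), $I_K$ fixes $D_i$, $\gamma_i$ and $\Theta_i$. Suppose that $\sigma\theta_i=-\theta_i$ for some $\sigma\in I_K$. Then $\sigma w_i=-1-w_i$. If $m(D_i)\ge2$, then $\sigma$ acts nontrivially on the component above $D_i$. Otherwise, Lemma \ref{lem:tree} provides a yellow type $2$ point joined to $D_i$ outside the tubes, and $\sigma$ interchanges the two points of $\Gamma$ above it by Lemma \ref{lem:AS}(3). Both cases contradict our assumption, so (C) holds.

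Conversely, assume (B) and (C), and let $\sigma\in I_K$. It fixes each $\xi_{ij}$, so it fixes $T$ pointwise, and with it the blue part of $\Gamma$. Let $\xi\in T$ be a type $2$ point outside the tubes. Choose an inner pair as in Lemma \ref{lem:tree}(3), and apply Lemma \ref{lem:AS} with $(D,z)=(D_i,\gamma_i)$. We have $\sigma u_j=\pm u_j$ for all $j$ by (B), and $\sigma w_i=w_i$ by (C).
\begin{itemize}
\item If $m(\xi)=0$, the two points above $\xi$ are distinguished by the constant $\bar w_i\in\bar k$, so $\sigma$ fixes both.
\item If $m(\xi)\ge1$, the residue field above $\xi$ is $\bar k(\bar u_j,\bar w_i)$ for some $j$. As it has characteristic $2$, the element $\sigma$ acts trivially on it.
\end{itemize}
Thus $\sigma$ acts trivially on $\Gamma$ and on every component of positive genus. On the normalisation of a rational component it fixes the points above the nodes, of which there are at least three, so it acts trivially there too. This proves (2).

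For (3), a semistable $C$ has good reduction exactly when $T$ is a point. In that case $\xi_{ij}=\xi_{ji}$, so $\delta_{ij}=v(16)$ for all $i\ne j$. Conversely, these equalities say that the subtrees $\{\xi:\dist(\xi,\Lambda_i)\le v(4)\}$ meet pairwise. They then have a common point, and this point is $\xi_{ij}$ for all $i\ne j$.
\end{proof}

\subsection{Reduction of $2$-torsion points}

\begin{proof}[Proof of Proposition \ref{prop:tors}]
Work over the integers of the completed maximal unramified extension of $K(J[2])$, and let $\mathcal C$ be the stable model. The identity component of the N\'eron model is $\operatorname{Pic}^0_{\mathcal C}$ \cite[Corollary 9.7.2]{BLR}. Its special fibre is an extension of an ordinary abelian variety by a torus. So the kernel of reduction on $J[2]$ is the group of points of a subgroup scheme $\mu_2^g$, and has order $2^g$.

Let $S\subseteq\cR$ represent a point of this kernel, and put $\psi=\frac12\sum_{r\in S}[r]$. We have $\operatorname{Hom}(\mu_2,\operatorname{Pic}_{\mathcal C})=H^1(\mathcal C,\Z/2)$ by \cite[Proposition 6.2.1]{Ray}. So the double cover of $C$ attached to $S$, which is the pullback of $\psi$, extends to an \'etale cover of $\mathcal C$. It is therefore unramified at all type $2$ points of $C$. Since $\phi$ is unramified at each $\xi_{ij}$, so is $\psi$. Hence each block of $\psi$ lies in a pair, and $S$ is a union of pairs by Lemma \ref{lem:block}. The unions of pairs form a subgroup of $J[2]$ of order $2^g$, so they make up the whole kernel.
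\end{proof}

\subsection{Curves of smaller $2$-rank}\label{sec:sharp}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Put $\ell=2(g-s)-1\ge3$, and consider
\[y^2=(x^\ell-1)(x-a)(x-a-8)\prod_{j=1}^s(x-b_j)(x-b_j-16).\]
Here $a,b_1,\dots,b_s$ are integers in an unramified extension of $\Q_2$ whose residues are distinct and are not $\ell$th roots of unity. We take the $b_j$ to be units, and $a$ to be either $0$ or a unit. Both choices give the same cluster picture. Let $\chi$ be the character of this cover and $\chi_0$ that of $\sqrt{x^\ell-1}$. Note that $v(2)=1$.

At any type $2$ point on an axis joining two elements of $\mu_\ell\cup\{\infty\}$, some residue disc contains exactly one point of $\cR$. By Lemma \ref{lem:split}, $\chi$ is ramified there. So $\mu_\ell\cup\{\infty\}$ lies in a single block.

Let $\{z,z+2^d\}$ be one of the $s+1$ twins, and let $t>0$ be rational. At $D(z,t)$ we can write $(x^\ell-1)/(z^\ell-1)=1+\lambda H$, where $\lambda$ is a constant and $\bar H$ is a polynomial of odd degree. We have $v(\lambda)=t$ if $z$ is a unit, and $v(\lambda)=\ell t$ if $z=0$. If $v(\lambda)\ge2$, then $\chi_0$ is given by $w^2+w=\lambda H/4$ and is unramified. If $v(\lambda)<2$, then $(\sqrt{1+\lambda H}-1)/\sqrt\lambda$ reduces to a square root of the nonsquare $\bar H$, and $\chi_0$ is ramified.

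By Lemma \ref{lem:two}, the character of our twin is unramified at $D(z,t)$ exactly when $t\le d-2$, and those of the other twins are unramified there. Using Lemma \ref{lem:block}, we conclude that the twin is a block if and only if $\chi_0$ is unramified at $D(z,t)$ for some $0<t\le d-2$.

This holds for $z=b_j$, with $t=2$, and for $z=a=0$, with $t=1$. It fails for $z=a$ a unit; as blocks have even size, that twin then belongs to the block of $\infty$. So $b(\chi)=s+2$ if $a=0$, and $b(\chi)=s+1$ if $a$ is a unit. By Proposition \ref{prop:rank} the $2$-ranks are $s+1$ and $s$.
\end{proof}

\end{document}
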